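\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\nb}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short proof of spatial decay for discretely self-similar Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Phelps found algebraic decay rates for discretely self-similar local energy solutions of the Navier-Stokes equations whose data are locally in $L^q$, $q>3$, or locally H\"older continuous, away from the origin. We give a short proof of all four of their decay theorems. In it, (1) a linear inequality for the energies of unit balls replaces the local smoothing theory of Jia and \v Sver\'ak, and (2) subtracting a constant vector replaces the fractional calculus used for H\"older data. The second change also removes the logarithm from the decay rate for Lipschitz data.
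\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the far-field behavior of solutions to the Navier-Stokes system
\begin{equation}\label{eq:NS}
\partial_t u-\Delta u+u\cdot\nb u+\nb p=0,\qquad \dv u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
on $\R^4_+=\R^3\times(0,\infty)$. Fix $\la>1$. A field $f$ is \emph{discretely self-similar} (DSS) if $f(x,t)=\la f(\la x,\la^2t)$, and data are DSS if $u_0(x)=\la u_0(\la x)$. Invariance for every $\la$ is called self-similarity. Large self-similar solutions were first constructed by Jia and \v Sver\'ak \cite{JS}, and large DSS solutions by Tsai \cite{Tsai} and by Bradshaw and Tsai \cite{BT1}.

DSS local energy solutions are not known to be regular everywhere. By work of Kang, Miura and Tsai, recalled in \cite[Section 2.3]{BP}, those considered here are regular on
\[
\Om_R=\{(x,t)\in\R^4_+:|x|\ge R\sqrt t\}
\]
when $R$ is large. Throughout, $R_0\ge0$ is any number such that $u$ and all its spatial derivatives are continuous on $\Om_{R_0}$. The existence of such a number will be reproved along the way.

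We briefly review what is known about decay. Brandolese \cite{Br} obtained far-field expansions of small self-similar solutions. For large H\"older data, pointwise bounds on $u$ and on $\tilde u=u-e^{t\Delta}u_0$ go back to \cite{JS,Tsai}. Lai, Miao and Zheng \cite{LMZ1,LMZ2} sharpened them for self-similar solutions by studying the stationary equation for the profile. The general DSS case, with any $\la$ and with rough data, is due to Bradshaw and Phelps \cite{BP}. Theirs is the only proof we know of in this generality, and it is the starting point of the sequel \cite{BP2}. Our purpose is to simplify it.

\bigskip
We now state the results. Put $A_0=\{1\le|x|<\la\}$ and, for $a>0$,
\[
w_a(x,t)=\frac{\sqrt t^{\,a-1}}{(|x|+\sqrt t)^a}.
\]
The main theorem is \cite[Theorem 1.1]{BP}.

\begin{theorem}[Decay for rough data]\label{thm:rough}
Let $3<q\le\infty$ and $\ga=1-\frac3q$. Suppose $u$ is a DSS local energy solution whose initial data $u_0\in L^q_\loc(\R^3\setminus\{0\})$ is DSS and divergence free. Then, on $\Om_{R_0}$,
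\begin{enumerate}
\item $|\nb^lu|\lesssim t^{-l/2}\,w_\ga$ for every $l\in\N_0$;
\item $|\tilde u|\lesssim w_{2\ga}$.
\end{enumerate}
\end{theorem}

The proof produces an admissible value $R_*$ of $R_0$. Both $R_*$ and the constants on $\Om_{R_*}$ are controlled by $\la$, $q$ and $\|u_0\|_{L^q(A_0)}$, the constants depending also on $l$. If $R_0<R_*$ then, as in \cite{BP}, the constants are enlarged to cover the compact set $\{R_0\sqrt t\le|x|\le R_*\sqrt t,\ 1\le t\le\la^2\}$. The same convention applies to the theorems below.

In \cite{BP}, part 1 is proved by first showing that $u$ stays in $L^q(A_0)$ down to $t=0$. This requires the local smoothing theorem of \cite{JS}, and hence a splitting of the data, the $L^q$ existence theory, and an $\varepsilon$-regularity theory for a perturbed system. The usual $\varepsilon$-regularity criterion is applied afterwards. We need only this last tool. The hypothesis on $u_0$ enters solely through the bound $\|u_0\|_{L^2(B_2(x))}\lesssim(1+|x|)^{-\ga}$, and the local energy inequality propagates this bound.

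The inequality between energies of lattice balls from which we start is a form of Lemari\'e-Rieusset's estimate \cite{LR,KS}. It appears in the proof of \cite[Lemma 3.1]{BT2}, where it is closed by a continuity argument, assuming that the solution already has the desired summability. We instead use the uniform energy bound to make the inequality linear. It can then be iterated, with no prior knowledge of decay. For other results that combine localized or weighted energy estimates with partial regularity, see \cite{CKN,CM,KMT}.

Next, define the Picard iterates by $P_0=e^{t\Delta}u_0$ and $P_k=P_0-B(P_{k-1},P_{k-1})$, where
\[
B(f,g)=\int_0^te^{(t-s)\Delta}\mathbb P\nb\cdot(f\otimes g)\,ds,\qquad \nb\cdot(f\otimes g)=\partial_j(f_jg),
\]
and $\mathbb P$ is the Leray projection. The following is \cite[Theorem 1.2]{BP}.

\begin{theorem}[Comparison with Picard iterates]\label{thm:picard}
In the setting of Theorem \ref{thm:rough}, for every $k\in\N_0$,
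\begin{equation}\label{eq:picard}
|u-P_k|\lesssim_k w_{a_k}\quad\text{on }\Om_{R_0},\qquad a_k=\min\{(k+2)\ga,4\}.
\end{equation}
If $v$ is a second DSS local energy solution with data $u_0$, and $R_0$ is admissible for both solutions, then $|u-v|\lesssim w_4$ on $\Om_{R_0}$.
\end{theorem}

Here we keep the induction of \cite{BP}, which builds on \cite{Br}. The bilinear estimate that drives it will follow from the same lattice sum that controls the energy.

Finally we consider H\"older data. We write $C^\al$ for $C^{0,\al}$, so that $\al=1$ means Lipschitz.

\begin{theorem}[Decay for H\"older data]\label{thm:holder}
In the setting of Theorem \ref{thm:rough}, suppose also that $u_0\in C^\al_\loc(\R^3\setminus\{0\})$ with $0<\al\le1$. Then
\[
|\tilde u|(x,t)\lesssim\frac{\sqrt t^{\,1+\al}}{(|x|+\sqrt t)^{2+\al}}\quad\text{on }\Om_{R_0},
\]
where the constant depends on the data through $\al$ and $\|u_0\|_{C^\al(A_0)}$.
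\end{theorem}

This contains \cite[Theorems 1.3 and 1.4]{BP}. There, the bound for $\al=1$ has an extra factor $\log(2+|x|/\sqrt t)$, which a separate argument removes for $C^{1,\beta}_\loc$ data. Those proofs use fractional derivatives of the heat and Oseen kernels and a commutator estimate. We use the identity
\begin{equation}\label{eq:galilean}
B(P_0,P_0)=B(P_0-c,P_0-c)+t\,c\cdot\nb P_0,\qquad c\in\R^3.
\end{equation}
It is a parabolic version of the known device, used by Silvestre and by Constantin \cite{Co}, of writing the pressure in terms of squares of velocity increments. Whether the logarithm is needed was left open in \cite[Section 4.2]{BP}. It is also present for Lipschitz data in \cite{LMZ1,LMZ2} and in the recent four-dimensional result \cite{LMZ3}, and its removal appears to be new.

No result of \cite{BP} is used below. The facts about the Navier-Stokes equations that we quote are stated in Sections \ref{sec:LE} and \ref{sec:mild}. They are general facts that do not involve self-similarity, and each is also used in \cite{BP}.

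\section{Preliminaries}

\subsection{Notation}

We write $\br x=1+|x|$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t)$. The balls $B_1(n)$, $n\in\Z^3$, cover $\R^3$, and $\|f\|_{L^2_\uloc}=\sup_x\|f\|_{L^2(B_1(x))}$. The weights $w_a$ are self-similar and nonincreasing in $a$. They satisfy $w_aw_b=t^{-1/2}w_{a+b}$, and $w_a\sim\br x^{-a}$ on any period $T\le t\le\la^2T$, with constants depending on $T$. Hence a bound $|f|\lesssim w_a$ for a DSS field only has to be checked on one period.

\subsection{Local energy solutions}\label{sec:LE}

We use the same class as \cite{BP}; see \cite[Definition 1.1]{BT2}. The parts of the definition that we need are the following. The pair $(u,p)$ solves \eqref{eq:NS} in distributions, $u_0\in L^2_\uloc$, $p\in L^{3/2}_\loc(\R^3\times[0,\infty))$, and:
\begin{enumerate}
\item[(a)] For every $T<\infty$,
\[
M(T):=\sup_{x_0\in\R^3}\bigg(\esssup_{0<t<T}\int_{B_1(x_0)}|u|^2\,dx+\int_0^T\!\!\int_{B_1(x_0)}|\nb u|^2\,dx\,dt\bigg)<\infty.
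\]
\item[(b)] For each $n\in\Z^3$ there is $\bar p_n\in L^{3/2}(0,1)$ such that, on $B_2(n)\times(0,1)$,
\[
p-\bar p_n(t)=(-\Delta)^{-1}\partial_i\partial_j\big(u_iu_j\mathbf 1_{B_4(n)}\big)+\int_{|y-n|\ge4}\big(K_{ij}(x-y)-K_{ij}(n-y)\big)(u_iu_j)(y,t)\,dy,
\]
where $K_{ij}=\partial_i\partial_j(4\pi|x|)^{-1}$.
\item[(c)] $u(t)\to u_0$ in $L^2_\loc$ as $t\to0^+$, and $(u,p)$ is suitable: for $0\le\psi\in C_c^\infty(\R^4_+)$,
\[
2\iint|\nb u|^2\psi\le\iint|u|^2(\partial_t\psi+\Delta\psi)+(|u|^2+2p)\,u\cdot\nb\psi.
\]
\end{enumerate}
Let $0\le\phi\in C_c^\infty(\R^3)$ and let $\psi$ approach $\phi(x)\mathbf 1_{(0,t)}$ in (c). For almost every $t$ this gives
\begin{equation}\label{eq:LEI}
\int|u(t)|^2\phi+2\int_0^t\!\!\int|\nb u|^2\phi\le\int|u_0|^2\phi+\int_0^t\!\!\int|u|^2\Delta\phi+(|u|^2+2p)\,u\cdot\nb\phi.
\end{equation}
Since $\dv u=0$, we may replace $p$ by $p-\bar p_n$ in (c) and in \eqref{eq:LEI}.

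Lemari\'e-Rieusset's a priori bound (\cite{LR}, \cite[Lemma 3.1]{JS}, \cite[Section 3]{BT2}) states that, with absolute constants $C$ and $c_0\le1$,
\begin{equation}\label{eq:apriori}
M(\sigma)\le C\|u_0\|_{L^2_\uloc}^2,\qquad\sigma=c_0\min\{1,\|u_0\|_{L^2_\uloc}^{-4}\}.
\end{equation}
For DSS solutions it controls every $M(T)$, by scaling. Its only role is to make our constants independent of the particular solution.

We use the Caffarelli-Kohn-Nirenberg criterion \cite{CKN,Lin} in the form of \cite[Lemma 2.2]{ESS}.

\begin{lemma}[$\varepsilon$-regularity]\label{lem:eps}
There are absolute constants $\varepsilon_*>0$ and $C_k$, $k\in\N_0$, with the following property. If $(u,p)$ is a suitable weak solution in a cylinder $Q_r$ and $\iint_{Q_r}|u|^3+|p|^{3/2}<\varepsilon_*r^2$, then each $\nb^ku$ is continuous on $\overline{Q_{r/2}}$ and is bounded there by $C_kr^{-k-1}$.
\end{lemma}

\subsection{Mild solutions and the Oseen tensor}\label{sec:mild}

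Let $\Gamma_t$ be the heat kernel and $S_t$ the kernel of $e^{t\Delta}\mathbb P$. The kernel $\nb S_t$ of $e^{t\Delta}\mathbb P\nb\cdot$ is odd in $x$, and it is classical (see \cite{So}, \cite[Chapter 11]{LR}) that
\begin{equation}\label{eq:kernel}
t^{-1/2}\,\Gamma_t(x)+|\nb\Gamma_t(x)|+|\nb S_t(x)|\lesssim(|x|+\sqrt t)^{-4}.
\end{equation}
The right side has spatial integral $Ct^{-1/2}$, so it is integrable on $\R^3\times(0,T)$. We understand $B(f,g)$ as the space-time convolution of $f\otimes g$ with $\nb S$. Local energy solutions are mild \cite[Theorem 1.5]{BT3}, that is,
\begin{equation}\label{eq:mild}
u=P_0-B(u,u)\quad\text{almost everywhere.}
\end{equation}

\subsection{Convolution estimates}

The next lemma is standard; compare \cite[Lemma 2.1]{Tsai}.

\begin{lemma}\label{lem:conv}
There is an absolute constant $C_*$ such that, for $0\le a\le4$ and $x\in\R^3$,
\[
\sum_{m\in\Z^3}\br{x-m}^{-4}\br m^{-a}\le C_*\br x^{-a}.
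\]
Consequently, if $\|G\|_{L^1(B_1(m))}\lesssim\br m^{-a}$ for $m\in\Z^3$, then $\int\br{x-y}^{-4}|G(y)|\,dy\lesssim\br x^{-a}$.
\end{lemma}

\begin{proof}
Since $\br x^a\lesssim\br m^a+\br{x-m}^a$, we have
\[
\br x^a\br{x-m}^{-4}\br m^{-a}\lesssim\br{x-m}^{-4}+\br{x-m}^{a-4}\br m^{-a}\lesssim\br{x-m}^{-4}+\br m^{-4}.
\]
Now sum over $m$.
\end{proof}

\begin{lemma}[Decay exponents add]\label{lem:bilinear}
Let $a,b>0$, $R\ge0$ and $d=\min\{a+b,4\}$. Suppose $f,g\in L^2_\loc(\R^3\times[0,\infty))$ are DSS, with $|f|\lesssim w_a$ and $|g|\lesssim w_b$ on $\Om_R$. Then $|B(f,g)|\lesssim w_d$ on $\Om_{R+1}$. If $R=0$, this holds on all of $\R^4_+$.
\end{lemma}

\begin{proof}
As $B(f,g)$ is DSS, we may take $1\le t\le\la^2$. On $\Om_R$ we have
\begin{equation}\label{eq:product}
(|f||g|)(y,s)\lesssim s^{d/2-1}(|y|+\sqrt s)^{-d}.
\end{equation}
If $(x,t)\in\Om_{R+1}$ or $R=0$, the cylinder $Q=B_1(x)\times(t-\frac12,t)$ lies in $\Om_R$. On $Q$, then, $|f||g|\lesssim\br x^{-d}$, and the kernel is integrable. Off $Q$ we have $|\nb S_{t-s}(x-y)|\lesssim\br{x-y}^{-4}$. Therefore
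\[
|B(f,g)|(x,t)\lesssim\br x^{-d}+\int\br{x-y}^{-4}G(y)\,dy,\qquad G=\int_0^{\la^2}|f||g|\,ds.
\]
The function $G$ is locally integrable. Because $d>0$, \eqref{eq:product} gives $G(y)\lesssim|y|^{-d}$ for $|y|>\la R$. Lemma \ref{lem:conv} finishes the proof.
\end{proof}

\section{Estimates for the heat flow}

We begin with the data and the Picard iterates.

\begin{lemma}\label{lem:data}
Let $u_0$ and $\ga$ be as in Theorem \ref{thm:rough}. Then
\begin{equation}\label{eq:data}
\|u_0\|_{L^2(B_2(x))}\lesssim\br x^{-\ga},\qquad x\in\R^3.
\end{equation}
Each $P_k$ is DSS, lies in $L^2_\loc(\R^3\times[0,\infty))$, and satisfies $|P_k|\lesssim_kw_\ga$ on $\R^4_+$.
\end{lemma}

\begin{proof}
By scaling, $\|u_0\|_{L^r(\la^jA_0)}=\la^{j(3/r-1)}\|u_0\|_{L^r(A_0)}$ for $j\in\Z$. If $|x|\ge4$, then $B_2(x)$ meets boundedly many of these annuli, all with $\la^j\sim|x|$, and we use $r=q$ and H\"older's inequality. If $|x|<4$, we use $r=2$ and sum over $\la^j\le6$. This proves \eqref{eq:data}.

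For $1\le t\le\la^2$ we have $\Gamma_t(x)\lesssim\br x^{-4}$, so \eqref{eq:data} and Lemma \ref{lem:conv} give $|P_0|\lesssim w_\ga$. Since $0<\ga\le1$, the function $w_\ga^2\le t^{\ga-1}|x|^{-2\ga}$ is integrable on bounded subsets of $\R^4_+$. The claims for $P_k$ follow by induction from Lemma \ref{lem:bilinear} with $R=0$, because $w_{2\ga}\le w_\ga$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:holder}.

\begin{lemma}\label{lem:holder}
If $u_0\in C^\al_\loc(\R^3\setminus\{0\})$, $0<\al\le1$, is DSS and divergence free, then $|B(P_0,P_0)|\lesssim w_{2+\al}$ on $\R^4_+$.
\end{lemma}

\begin{proof}
Scaling gives $|u_0(z)|\lesssim|z|^{-1}$, and Lemma \ref{lem:data} with $q=\infty$ gives $|P_0|\lesssim w_1$. In particular $P_0(s)\in L^4$ for $s>0$.

We first check \eqref{eq:galilean}. We have $B(c,c)=0$ because $\nb S$ is odd, and $B(P_0,c)=0$ because $\dv P_0=0$. Since $\mathbb P$ fixes divergence free fields in $L^4$,
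\[
B(c,P_0)(t)=\int_0^tc\cdot\nb e^{(t-s)\Delta}\mathbb PP_0(s)\,ds=t\,c\cdot\nb P_0(t).
\]
Expanding $B(P_0-c,P_0-c)$ now gives \eqref{eq:galilean}.

Fix $1\le t\le\la^2$ and $x$, and set $\rho=|x|$. Lemma \ref{lem:bilinear} covers $\rho\le1$, so let $\rho>1$ and choose $c=u_0(x)$. For all $z\ne0$,
\begin{equation}\label{eq:increment}
|u_0(z)-c|\lesssim\rho^{-1-\al}|x-z|^\al+|z|^{-1}\mathbf 1_{\{|z|<\rho/4\}}.
\end{equation}
Indeed, this is the rescaled H\"older condition when $|x-z|\le\rho/2$, and it follows from $|u_0(z)|\lesssim|z|^{-1}$ otherwise.

Let $|x-y|\le\rho/2$ and $0<s\le t$. We integrate \eqref{eq:increment} against $\Gamma_s(y-z)$ and against $|\nb\Gamma_t(x-z)|$. The last term in \eqref{eq:increment} has integral $C\rho^2$, and its support is at distance at least $\rho/4$ from $x$ and $y$. By \eqref{eq:kernel} it contributes at most $C\rho^{-2}\le C\rho^{-1-\al}$. Since $\int\Gamma_s=1$ and $\int\nb\Gamma_t=0$, we obtain
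\begin{equation}\label{eq:near}
|P_0(y,s)-c|\lesssim\rho^{-1-\al}\br{x-y}^\al,\qquad|\nb P_0(x,t)|\lesssim\rho^{-1-\al}.
\end{equation}

The second bound gives $|t\,c\cdot\nb P_0(x,t)|\lesssim\rho^{-2-\al}$. In the other term of \eqref{eq:galilean}, we use the first bound where $|x-y|\le\rho/2$, and $|P_0(y,s)-c|\lesssim|y|^{-1}+\rho^{-1}$ elsewhere:
\begin{align*}
|B(P_0-c,P_0-c)|(x,t)
&\lesssim\rho^{-2-2\al}\int_0^t\!\!\int_{|z|\le\rho/2}\frac{\br z^{2\al}\,dz\,ds}{(|z|+\sqrt{t-s})^4}+\int_{|x-y|>\rho/2}\frac{|y|^{-2}+\rho^{-2}}{|x-y|^4}\,dy\\
&\lesssim\rho^{-2-2\al}\bigg(1+\int_1^\rho r^{2\al-2}\,dr\bigg)+\rho^{-3}.
\end{align*}
The second integral on the first line was evaluated by the substitution $y=\rho y'$. As $\al\le1$, we have $r^{2\al-2}\le r^{\al-1}$ for $r\ge1$, so the last line is at most $C\rho^{-2-\al}$.
\end{proof}

\section{Decay of DSS solutions}

\subsection{Decay when $u_0\in L^q_\loc(\R^3\setminus\{0\})$, $3<q\le\infty$}

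We first show that the local energy inherits the decay \eqref{eq:data}. For $0<\tau\le\sigma$ and $n\in\Z^3$, let
\[
E_n=\esssup_{0<t<\tau}\int_{B_1(n)}|u|^2+\int_0^\tau\!\!\int_{B_1(n)}|\nb u|^2,\qquad
Y_n=\int_0^\tau\!\!\int_{B_2(n)}|u|^3+|p-\bar p_n|^{3/2}.
\]

\begin{lemma}[Decay of the local energy]\label{lem:energy}
In the setting of Theorem \ref{thm:rough}, there is $\tau\in(0,\sigma]$ such that $E_n\lesssim\br n^{-2\ga}$ and $Y_n\lesssim\br n^{-3\ga}$ for all $n\in\Z^3$. Here $\tau$ and the constants depend only on $\la$, $q$ and $\|u_0\|_{L^q(A_0)}$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\tau$. Put $M=M(\sigma)$ and
\[
H_n=\sum_{m\in\Z^3}\br{n-m}^{-4}E_m.
\]
Then $E_n\le M$, and $H_n\lesssim M\lesssim1$ by \eqref{eq:apriori} and \eqref{eq:data}. Covering $B_4(n)$ by unit lattice balls shows that the energy of $u$ on $B_4(n)\times(0,\tau)$ is at most $CH_n$. By the Sobolev and H\"older inequalities,
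\[
\int_0^\tau\!\!\int_{B_4(n)}|u|^3\lesssim\int_0^\tau\|u\|_{L^2(B_4(n))}^{3/2}\|u\|_{H^1(B_4(n))}^{3/2}\,dt\lesssim\tau^{1/4}H_n^{3/2}.
\]
In the pressure formula (b), the first term has $L^{3/2}$ norm at most $C\|u\|_{L^3(B_4(n))}^2$ by the Calder\'on-Zygmund theorem. The second has a kernel bounded by $C\br{n-y}^{-4}$, so it is at most $CH_n$ for almost every $t<\tau$. Thus
\begin{equation}\label{eq:Y}
Y_n\lesssim\tau^{1/4}H_n^{3/2}.
\end{equation}

Apply \eqref{eq:LEI} with a translate of a fixed cutoff, equal to $1$ on $B_1(n)$ and supported in $B_2(n)$. By Young's inequality, $E_n\lesssim\|u_0\|_{L^2(B_2(n))}^2+\tau H_n+Y_n$. We insert \eqref{eq:data} and \eqref{eq:Y}, and use $H_n^{3/2}\lesssim H_n$, to reach the linear inequality
\begin{equation}\label{eq:linear}
E_n\le C\br n^{-2\ga}+C\tau^{1/4}\sum_{m\in\Z^3}\br{n-m}^{-4}E_m.
\end{equation}
With this $C$, fix $\tau$ so that $CC_*\tau^{1/4}\le\frac12$. Then, for every $j\in\N_0$,
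\[
E_n\le2C\br n^{-2\ga}+2^{-j}M\quad\text{for all }n\in\Z^3.
\]
For $j=0$ this holds because $E_n\le M$. To pass from $j$ to $j+1$, substitute the bound into \eqref{eq:linear} and use Lemma \ref{lem:conv} with $a=2\ga$ and with $a=0$. Letting $j\to\infty$ gives the estimate for $E_n$. Lemma \ref{lem:conv} then gives $H_n\lesssim\br n^{-2\ga}$, and \eqref{eq:Y} gives the estimate for $Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}, part 1]
Take $\tau$ from Lemma \ref{lem:energy} and set $r=\sqrt\tau/(10\la)$. Let $\la^{-2}\tau\le t_0\le\tau$ and $x_0\in\R^3$, and let $n$ be a lattice point nearest to $x_0$. Below, $B_\rho=B_\rho(x_0)$ and $Q_\rho=Q_\rho(x_0,t_0)$. Since $\frac{\sqrt3}2+\frac1{10}<1$, we have $Q_r\subset B_1(n)\times(0,\tau)$. By Lemma \ref{lem:energy} there is $L$ such that $Y_n<\varepsilon_*r^2$ whenever $|x_0|\ge L$. For such $x_0$, Lemma \ref{lem:eps} applied to $(u,p-\bar p_n)$ shows that every $\nb^ku$ is continuous on $\overline{Q_{r/2}}$, with $|\nb^ku|\lesssim_k1$.

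To turn boundedness into decay we use the vorticity $\omega=\nb\times u$, as in Serrin's interior regularity argument \cite{Se}. We regard
\[
\partial_t\omega-\Delta\omega=\omega\cdot\nb u-u\cdot\nb\omega
\]
as a linear system for $\omega$ on $Q_{r/2}$, whose coefficients have bounded spatial derivatives of all orders. Apply $\partial_x^\beta$ with $|\beta|\le k$, and test with $\zeta^2\partial_x^\beta\omega$, where $\zeta$ is a parabolic cutoff. Terms containing $\nb\partial_x^\beta\omega$ are absorbed by the dissipation, which leaves the usual estimate
\[
\|\omega\|_{L^\infty_tH^k_x(Q_{\rho'})}+\|\omega\|_{L^2_tH^{k+1}_x(Q_{\rho'})}\lesssim_{k,\rho,\rho'}\|\omega\|_{L^2_tH^k_x(Q_\rho)},\qquad0<\rho'<\rho\le r/2.
\]
Using this for $k=0,\dots,l+1$ gives $\|\omega(t_0)\|_{H^{l+1}(B_{r/4})}\lesssim\|\omega\|_{L^2(Q_{r/2})}\lesssim E_n^{1/2}$. The embedding $H^2\subset L^\infty$ and the interior estimate for $-\Delta u=\nb\times\omega$ now yield
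\[
|\nb^lu(x_0,t_0)|\lesssim\|\omega(t_0)\|_{H^{l+1}(B_{r/4})}+\|u(t_0)\|_{L^2(B_{r/4})}\lesssim E_n^{1/2}\lesssim\br{x_0}^{-\ga}.
\]

The times $t_0$ fill a period. By scaling, $\nb^lu$ is therefore continuous and bounded by $Ct^{-l/2}w_\ga$ on $\Om_{R_*}$, where $R_*=\la L/\sqrt\tau$ does not depend on $l$. If $R_0<R_*$, then $\nb^lu$ is continuous on the compact set $\{R_0\sqrt t\le|x|\le R_*\sqrt t,\ 1\le t\le\la^2\}$, and scaling extends the bound to $\Om_{R_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}, part 2, and of Theorem \ref{thm:picard}]
Set $P_{-1}=0$. Then \eqref{eq:picard} for $k=-1$ is the bound $|u|\lesssim w_\ga$ just proved. Let $k\ge0$ and assume \eqref{eq:picard} for $k-1$. By \eqref{eq:mild},
\[
u-P_k=-B(u-P_{k-1},u)-B(P_{k-1},u-P_{k-1}).
\]
On $\Om_{R_0}$ we have $|u|+|P_{k-1}|\lesssim w_\ga$, by part 1 and Lemma \ref{lem:data}. Since $\min\{a_{k-1}+\ga,4\}=a_k$, Lemma \ref{lem:bilinear} gives $|u-P_k|\lesssim w_{a_k}$ on $\Om_{R_0+1}$. On $\Om_{R_0}\setminus\Om_{R_0+1}$ we have $w_\ga\sim w_{a_k}$, so there the bound follows from $|u|+|P_k|\lesssim w_\ga$. This proves \eqref{eq:picard}.

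The case $k=0$ is part 2 of Theorem \ref{thm:rough}. For the last claim of Theorem \ref{thm:picard}, choose $k$ with $(k+2)\ga\ge4$ and write $u-v=(u-P_k)-(v-P_k)$.
\end{proof}

\subsection{Decay when $u_0\in C^\al_\loc(\R^3\setminus\{0\})$, $0<\al\le1$}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We have $\tilde u=(u-P_1)-B(P_0,P_0)$. Theorem \ref{thm:picard} with $q=\infty$ and $k=1$ gives $|u-P_1|\lesssim w_3\le w_{2+\al}$ on $\Om_{R_0}$. Lemma \ref{lem:holder} bounds the other term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} Z. Bradshaw and P. Phelps, Spatial decay of discretely self-similar solutions to the Navier-Stokes equations, arXiv:2202.08352.

\bibitem{BP2} Z. Bradshaw and P. Phelps, Asymptotic properties of discretely self-similar Navier-Stokes solutions with rough data, arXiv:2409.13586.

\bibitem{BT1} Z. Bradshaw and T.-P. Tsai, Forward discretely self-similar solutions of the Navier-Stokes equations II, Ann. Henri Poincar\'e 18 (2017); arXiv:1510.07504.

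\bibitem{BT2} Z. Bradshaw and T.-P. Tsai, Local energy solutions to the Navier-Stokes equations in Wiener amalgam spaces, SIAM J. Math. Anal. 53 (2021); arXiv:2008.09204.

\bibitem{BT3} Z. Bradshaw and T.-P. Tsai, On the local pressure expansion for the Navier-Stokes equations, J. Math. Fluid Mech. 24 (2022); arXiv:2001.11526.

\bibitem{Br} L. Brandolese, Fine properties of self-similar solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal. 192 (2009); arXiv:0803.0210.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982).

\bibitem{Co} P. Constantin, Local formulas for the hydrodynamic pressure and applications, arXiv:1309.5789.

\bibitem{CM} F. Crispo and P. Maremonti, On the spatial asymptotic decay of a suitable weak solution to the Navier-Stokes Cauchy problem, arXiv:1507.06448.

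\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003).

\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions, Invent. Math. 196 (2014); arXiv:1204.0529.

\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, Local regularity conditions on initial data for local energy solutions of the Navier-Stokes equations, arXiv:2106.03980.

\bibitem{KS} N. Kikuchi and G. Seregin, Weak solutions to the Cauchy problem for the Navier-Stokes equations satisfying the local energy inequality, Amer. Math. Soc. Transl. Ser. 2, 220 (2007).

\bibitem{LMZ1} B. Lai, C. Miao and X. Zheng, Forward self-similar solutions of the fractional Navier-Stokes equations, Adv. Math. 352 (2019).

\bibitem{LMZ2} B. Lai, C. Miao and X. Zheng, Global regularity of weak solutions to the generalized Leray equations and its applications, Trans. Amer. Math. Soc. 374 (2021).

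\bibitem{LMZ3} B. Lai, C. Miao and X. Zheng, Forward self-similar solutions of the Navier-Stokes equations in $\R^n$, arXiv:2609.33316.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, Comm. Pure Appl. Math. 51 (1998).

\bibitem{Se} J. Serrin, On the interior regularity of weak solutions of the Navier-Stokes equations, Arch. Rational Mech. Anal. 9 (1962).

\bibitem{So} V. A. Solonnikov, Estimates for solutions of a non-stationary linearized system of Navier-Stokes equations, Trudy Mat. Inst. Steklov. 70 (1964).

\bibitem{Tsai} T.-P. Tsai, Forward discretely self-similar solutions of the Navier-Stokes equations, Comm. Math. Phys. 328 (2014); arXiv:1210.2783.

\end{thebibliography}
\end{document}
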